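\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Conformal minimizers for Dirac eigenvalues]
{Conformal minimizers for Dirac eigenvalues on some long manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider long flat tori and, more generally, long mapping tori whose fiber has a parallel spinor. In every dimension, we show that the locally product metric uniquely minimizes the $k$-th normalized Dirac eigenvalue in its conformal class, for all $k$ up to a constant times the length.
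\end{abstract}


\maketitle

\section{Introduction} \label{sect1}

When one minimizes an eigenvalue over a conformal class, there is an existence problem and an identification problem. The first asks whether a minimizing sequence can be kept from concentrating. The second asks for the minimizing metric and for the value of the minimum. For the Dirac operator, much more is known about the first problem than about the second.

Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $n \ge 2$. Let $0 < \lambda_1(g) \le \lambda_2(g) \le \ldots$ be the positive eigenvalues of the Dirac operator, repeated according to their complex multiplicities. Put
\begin{equation} \label{1.1}
\Lambda_k = \inf_{g^\prime \in [g]} \lambda_k(g^\prime) \vol(M, g^\prime)^{\frac1n}.
\end{equation}
By work of Lott \cite{Lott (1986)} and Ammann \cite{Ammann (2003)}, these numbers are positive. The first one is called the B\"ar-Hijazi-Lott invariant. Criteria for the existence of a minimizer were given by Ammann for $k=1$ \cite{Ammann (2009)}, and by Martynyuk for all $k$ in the locally conformally flat case \cite{Martynyuk (2026)}.

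The basic example is the sphere, where the round metric realizes $\Lambda_1$ \cite{Bar (1992),Hijazi (1986)}. The proof compares the Dirac operator with the scalar curvature. It gives no information about higher eigenvalues, nor about a conformal class that contains a Ricci-flat metric. Two recent results go further in dimension two, where $\lambda_{2k-1} = \lambda_{2k}$. Martynyuk showed that $\Lambda_{2k}^2 = 4 \pi k$ on $S^2$, which is the value for $k$ disjoint round spheres \cite{Martynyuk (2026)}. Karpukhin, M\'etras and Polterovich asked how small the $k$-th eigenvalue can be in a given conformal class on a surface. They answered the question for the first eigenvalue of sufficiently long tori, using Ammann's existence theorem and the classification of harmonic tori of small energy \cite{KMP (2024)}. To our knowledge, the question has not been answered for any $\Lambda_{2k}$ with $k \ge 2$ on a surface of positive genus, and even $\Lambda_1$ has not been computed for any flat torus of dimension greater than two.

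In this paper we answer it on long tori of any dimension, for a number of eigenvalues that is proportional to the length. We start with two dimensions, where the constant is explicit.

\begin{theorem} \label{thm1}
Let $g$ be the flat metric on $\R^2/(\Z (1,0) + \Z (a,b))$, with the trivial spin structure. If $b \ge 70 k$ then every metric $g^\prime \in [g]$ satisfies
\begin{equation} \label{1.2}
\lambda_{2k}(g^\prime)^2 \Area(g^\prime) \ge \frac{4 \pi^2 k^2}{b}.
\end{equation}
Equality holds if and only if $g^\prime$ is a constant multiple of $g$.
\end{theorem}

For $k=1$ this is due to \cite{KMP (2024)}, in the larger range $b > 2\pi$. A hypothesis that is linear in $k$ cannot be avoided, since (\ref{1.2}) fails when $b < \pi k$.

In higher dimension, let $N$ be a closed connected Riemannian spin manifold of dimension $n-1$ with a nonzero parallel spinor. It could be a flat torus or a Calabi-Yau manifold, for instance. Let $\Phi$ be an orientation-preserving isometry of $N$, with a chosen lift to the spin structure. Given $L \ge 1$, let $(M,g)$ be the quotient of the Riemannian product $N \times \R$ by the map $(x,t) \mapsto (\Phi(x), t+L)$, with the induced spin structure.

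\begin{theorem} \label{thm2}
There is some $\epsilon > 0$, depending only on $N$, with the following property. If $\lambda_k(g) \le \epsilon$ then
\begin{equation} \label{1.3}
\Lambda_k = \lambda_k(g) \vol(M,g)^{\frac1n},
\end{equation}
and the constant multiples of $g$ are the only minimizers. In particular, this is the case whenever $k \le \epsilon L/(2\pi)$.
\end{theorem}

The proof also gives a stability statement: the excess over the minimum bounds the $L^n$-distance from the normalized conformal factor to a constant (Proposition \ref{prop2}). For the remaining eigenvalues we determine the order of growth, uniformly in $L$. Let $\omega_n$ be the volume of the unit $n$-sphere and put $\nu = 2^{\lfloor n/2 \rfloor}$.

\begin{theorem} \label{thm3}
There is some $c > 0$, depending only on $N$, so that if $\lambda_k(g) > \epsilon$ then
\begin{equation} \label{1.4}
c k \le \Lambda_k^n \le \left\lceil \frac{k}{\nu} \right\rceil \left( \frac{n}{2} \right)^n \omega_n.
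\end{equation}
\end{theorem}

We do not find the exact value of $\Lambda_k$ in the range of Theorem \ref{thm3}, nor the best constant to put in place of $70$ in Theorem \ref{thm1}.

The proofs do not use the existence of a minimizer. We split a spinor field into a part that is parallel along the fibers and a remainder, as is done in the study of collapsing \cite{Ammann-Bar (1998),Lott (2002)}. The difficulty is that the conformal factor is arbitrary, so the coupling between the two parts need not be small. We bound the coupling by a potential that depends only on $t$. The first part then becomes a one dimensional problem that can be solved exactly. The second part can contribute eigenvalues of its own, whose number we estimate by Rumin's method \cite{Frank (2014),Rumin (2011)}. Both errors vanish to at least second order when the conformal factor is constant, and they are absorbed by the strict convexity of the volume. This is why the outcome is a sharp inequality, and not just an asymptotic one.

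Here is an outline. Section \ref{sect2} has the variational facts that we need. Section \ref{sect3} treats the spinors that are parallel along the fibers, and Section \ref{sect4} treats their orthogonal complement. The two are combined in Section \ref{sect5}, where Theorem \ref{thm2} is proved. Theorem \ref{thm1} is proved in Section \ref{sect6} and Theorem \ref{thm3} in Section \ref{sect7}.

\section{Background} \label{sect2}

In this section we rewrite the eigenvalue problem for a conformal metric as a weighted eigenvalue problem. We then relate its eigenvalues to the index of a Hermitian form on a finite dimensional space.

For now, $(M,g)$ is any closed Riemannian spin manifold. All integrals over $M$ are with respect to $\dvol_g$, and $( \cdot, \cdot )$ is the $L^2$-inner product. In a local orthonormal frame, the Dirac operator is $D = - \sqrt{-1} \sum_j \gamma^j \nabla_j$, where the $\gamma^j$ are anticommuting Hermitian matrices with square one.

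If $f$ is a smooth positive function then the Dirac operator of $f^2 g$ can be identified with $f^{-(n+1)/2} D f^{(n-1)/2}$ \cite{Hitchin (1974)}. Its eigenvalues are therefore those of the problem
\begin{equation} \label{2.1}
D \psi = \lambda f \psi.
\end{equation}
The solutions of (\ref{2.1}) provide an orthonormal basis of the spinor fields that are $L^2$ with respect to $f \dvol_g$. We write $\lambda_k(f)$ for $\lambda_k(f^2 g)$. Putting $V = \lambda_k(f) f$, we have
\begin{equation} \label{2.2}
\lambda_k(V) = 1, \qquad \int_M V^n = \lambda_k(f^2 g)^n \vol(M, f^2 g).
\end{equation}
So the task is to bound $\int_M V^n$ from below when $\lambda_k(V) \le 1$. In what follows, $V$ is always smooth and positive.

The next lemma is a form of the usual minimax principle for (\ref{2.1}); compare \cite{Martynyuk (2026)}.

\begin{lemma} \label{lem1}
We have $\lambda_k(V) < 1$ if and only if there is a $k$-dimensional space $F$ of smooth spinor fields so that
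\begin{equation} \label{2.3}
(D\phi, \phi) > \int_M V^{-1} |D \phi|^2 \quad \text{for all nonzero } \phi \in F.
\end{equation}
\end{lemma}
\begin{proof}
Expand $\phi = \sum_i c_i \phi_i$, where $D \phi_i = \alpha_i V \phi_i$ and the $\phi_i$ are orthonormal with respect to $V \dvol_g$. The difference of the two sides of (\ref{2.3}) is $\sum_i \alpha_i (1 - \alpha_i) |c_i|^2$. The largest dimension of a subspace on which this form is positive definite is the number of $\alpha_i$'s in $(0,1)$.
\end{proof}

Given a real function $W$ on $M$, put
\begin{equation} \label{2.4}
q_W(\psi) = (D \psi, \psi) - \int_M W |\psi|^2.
\end{equation}
If $E$ is a finite dimensional space of smooth spinor fields, let $\ind(q_W, E)$ be the largest dimension of a subspace of $E$ on which $q_W$ is negative definite. Let $E_R^-$ and $E_R^+$ be the sums of the eigenspaces of $D$ with eigenvalues in $[-R,0]$ and $(0,R]$, respectively. Put $E_R = E_R^- \oplus E_R^+$ and let $\Pi_R$ be the orthogonal projection onto $E_R$.

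\begin{lemma} \label{lem2}
If $\lambda_k(V) < 1$ then $\ind(q_V, E_R) \ge \dim E_R^- + k$ for all large $R$.
\end{lemma}
\begin{proof}
Take $F$ as in Lemma \ref{lem1}. For $\phi \in F$, we have $\Pi_R \phi \rightarrow \phi$ and $D \Pi_R \phi \rightarrow D \phi$ in $L^2$. Hence for large $R$, the space $\Pi_R F$ is $k$-dimensional and also satisfies (\ref{2.3}). Let $\psi = \phi + \chi$ with $\phi \in \Pi_R F$ and $\chi \in E_R^-$. The pointwise inequality $V |\psi|^2 \ge 2 \Real \langle D\phi, \psi \rangle - V^{-1} |D\phi|^2$ gives
\begin{equation} \label{2.5}
q_V(\psi) \le (D \chi, \chi) - (D\phi, \phi) + \int_M V^{-1} |D\phi|^2.
\end{equation}
If $\phi \neq 0$ then the right-hand side is negative and, in particular, $\psi \neq 0$. If $\phi = 0$ and $\chi \neq 0$ then $q_V(\psi) < 0$ because $V$ is positive. Thus the sum $\Pi_R F + E_R^-$ is direct, and $q_V$ is negative definite on it.
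\end{proof}

\section{Spinors that are parallel along the fibers} \label{sect3}

In this section we separate variables on the mapping torus. We solve (\ref{2.1}) on the fiberwise parallel spinors, when the weight only depends on $t$.

From now on, $N$, $\Phi$, $L$ and $M$ are as in Theorem \ref{thm2}. Put $v = \vol(N)$, so $\vol(M) = vL$. The spinor bundle of $N \times \R$ is the pullback of a bundle $S$ on $N$, which consists of one or two copies of the spinor bundle of $N$. We have
\begin{equation} \label{3.1}
D = - \sqrt{-1} \gamma^n \partial_t + A, \qquad D^2 = - \partial_t^2 + A^2,
\end{equation}
where $A = - \sqrt{-1} \sum_{j < n} \gamma^j \nabla_j$ acts on sections of $S$. A manifold with a nonzero parallel spinor is Ricci-flat, so the Lichnerowicz formula becomes $A^2 = \nabla^* \nabla$. Hence $\Ker(A)$ is the space of parallel sections of $S$. Let $d \ge 1$ be its dimension and let $\delta^2$ be the smallest positive eigenvalue of $A^2$, with $\delta > 0$.

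Let $P$ be the operator that projects orthogonally onto $\Ker(A)$ on each slice $N \times \{t\}$. It commutes with $\gamma^n$, with $D$ and with the deck transformations. Therefore it acts on the spinor fields of $M$ and preserves $E_R^\pm$. Put $P^\perp = 1 - P$. From (\ref{3.1}), the eigenvalues of $D$ on $\Image(P^\perp)$ have absolute value at least $\delta$.

If $h$ is a function on $M$, let $\overline{h}(t)$ be its average over the fiber at $t$. Since a parallel section has constant length,
\begin{equation} \label{3.2}
\int_M h |\psi|^2 = \int_M \overline{h} |\psi|^2 \quad \text{for all } \psi \in \Image(P).
\end{equation}

An element of $\Image(P)$ is a map $\psi : \R \rightarrow \Ker(A)$ with $\psi(t+L) = H \psi(t)$, where $H$ is the unitary operator induced by the lift of $\Phi$. It commutes with $\gamma^n$. Let $w = w(t)$ be a smooth positive $L$-periodic function. After diagonalizing $H$ and $\gamma^n$ simultaneously, the equation $D \psi = \lambda w \psi$ on $\Image(P)$ splits into $d$ scalar problems
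\begin{equation} \label{3.3}
\mp \sqrt{-1} \psi^\prime = \lambda w \psi, \qquad \psi(t+L) = e^{\sqrt{-1} \theta} \psi(t).
\end{equation}
The eigenvalues of (\ref{3.3}) are simple and are given by $\lambda \int_0^L w \: dt \in \pm \theta + 2 \pi \Z$.

Let $\{\mu_j\}_{j \in \Z}$ be the eigenvalues of $D$ on $\Image(P)$, in nondecreasing order and with $\mu_0 \le 0 < \mu_1$. Taking $w=1$ in (\ref{3.3}) shows that
\begin{equation} \label{3.4}
\mu_{j+d} = \mu_j + \frac{2\pi}{L}.
\end{equation}
For general $w$, the eigenvalues are $\mu_j L / \int_0^L w \: dt$. We also note that for $k \ge 1$,
\begin{equation} \label{3.5}
\lambda_k(g) \le \mu_k \le \frac{2 \pi k}{L}, \qquad \text{and} \qquad \lambda_k(g) = \mu_k \: \text{ if } \: \lambda_k(g) < \delta.
\end{equation}

\begin{lemma} \label{lem3}
Let $j$ be an integer. If $\ind(q_w, PE_R) \ge \dim PE_R^- + j$ for all large $R$ then $\int_0^L w \: dt \ge L \mu_j$.
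\end{lemma}
\begin{proof}
There is nothing to prove if $j \le 0$, so suppose that $j \ge 1$. The space $PE_R$ has a basis, orthonormal with respect to $w \dvol_g$, of solutions to
\begin{equation} \label{3.6}
D \phi = \lambda \Pi_R (w \phi).
\end{equation}
In this basis the forms $q_0$ and $q_w$ are diagonal, with entries $\lambda$ and $\lambda - 1$. By Sylvester's law of inertia, exactly $\dim PE_R^-$ of the $\lambda$'s are nonpositive and exactly $\ind(q_w, PE_R)$ of them are less than one. Hence there are $j$ basis elements with $\lambda \in (0,1)$. By (\ref{3.6}), they are bounded in $H^1$ independently of $R$, and they satisfy $(w \phi, \xi) = 0$ for all $\xi \in \Ker(D)$.

Along a sequence of $R$'s going to infinity, these $j$ elements converge in $L^2$ and their eigenvalues converge. The limits lie in $\Image(P)$, are orthonormal with respect to $w \dvol_g$, and solve $D \phi = \lambda w \phi$ with $\lambda \in [0,1]$. They still satisfy $(w \phi, \xi) = 0$ for $\xi \in \Ker(D)$, so $\lambda \neq 0$. It follows that $\mu_j L / \int_0^L w \: dt \le 1$.
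\end{proof}

\section{The complementary spinors} \label{sect4}

In this section we give a Cwikel-Lieb-Rozenblum bound on $\Image(P^\perp)$. What matters later is that it has no additive constant, and that it is uniform in $L$. The argument for Lemma \ref{lem5} is Rumin's \cite{Rumin (2011)}, as applied to eigenvalue counting by Frank \cite{Frank (2014)}. We include it in order to keep track of the constant.

Let $\{e_i\}$ be an orthonormal basis of the positive spectral subspace of $D$ in $\Image(P^\perp)$, with $D e_i = \sigma_i e_i$. Then $\sigma_i \ge \delta$. Given $\kappa \in (0, \delta)$, we will say that a positive number $K$ is \emph{admissible} for $\kappa$ if
\begin{equation} \label{4.1}
\sum_{i \: : \: \sigma_i - \kappa \le s} \frac{|e_i(z)|^2}{\sigma_i - \kappa} \le K s^{n-1}
\quad \text{for all } z \in M \text{ and } s > 0.
\end{equation}

\begin{lemma} \label{lem4}
There is a number $K$, depending only on $N$, that is admissible for $\kappa = \delta/2$.
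\end{lemma}
\begin{proof}
Let $\{\xi_\alpha\}$ be an orthonormal basis of $L^2(N; S)$ with $A^2 \xi_\alpha = a_\alpha^2 \xi_\alpha$ and $a_\alpha \ge 0$. We can assume that each $\xi_\alpha$ is also an eigenvector for the lift of $\Phi$. The on-diagonal bound for the heat kernel of $A^2$, at time $T^{-2}$, gives
$\sum_{a_\alpha \le T} |\xi_\alpha(x)|^2 \le C_0 T^{n-1}$ for $T \ge \delta$, where $C_0$ depends only on $N$.

The spinor fields $L^{-1/2} e^{\sqrt{-1} p t} \xi_\alpha(x)$ form an orthonormal basis of eigenspinors for $D^2$ on $M$, with eigenvalues $p^2 + a_\alpha^2$. Here $p$ runs over a coset of $\frac{2\pi}{L} \Z$ that depends on $\alpha$. A coset has at most $TL/\pi + 1$ elements in $[-T,T]$. As $L \ge 1$, for $T \ge \delta$ we obtain
\begin{equation} \label{4.2}
\sum_{\sigma_i \le T} |e_i(z)|^2 \le \left( \frac{T}{\pi} + 1 \right) C_0 T^{n-1} \le C_1 T^n,
\end{equation}
with $C_1$ depending only on $N$. For $T < \delta$ the sum is empty, so the bound by $C_1 T^n$ holds for all $T > 0$.

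Since $\sigma_i - \kappa \ge \sigma_i/2$, the left-hand side of (\ref{4.1}) is at most $2 \sum_{\sigma_i \le 2s} |e_i(z)|^2/\sigma_i$. Dividing the range of $\sigma_i$ into the intervals $(2^{-l} s, 2^{1-l} s]$, $l \ge 0$, and using (\ref{4.2}), this is at most $2^{n+2} C_1 s^{n-1}$.
\end{proof}

Put $c_n = \frac{(n-1)^2}{n(n+1)}$.

\begin{lemma} \label{lem5}
Suppose that $K$ is admissible for $\kappa$. Then for any smooth real function $U$ and any $R$,
\begin{equation} \label{4.3}
\ind \left( q_{\kappa + U}, P^\perp E_R^+ \right) \le K c_n^{1-n} \int_M |U|^n.
\end{equation}
\end{lemma}
\begin{proof}
Let $m$ be the left-hand side, which we can assume to be positive. The operator $D - \kappa$ is positive on $P^\perp E_R^+$. Choose a basis $\psi_1, \ldots, \psi_m$ of a negative subspace that is orthonormal for the inner product $((D - \kappa) \cdot, \cdot)$. Put $\rho = \sum_j |\psi_j|^2$. Summing the inequalities $q_{\kappa+U}(\psi_j) < 0$ gives
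\begin{equation} \label{4.4}
m \le \int_M |U| \rho.
\end{equation}

We can write $\psi_j = \sum_i c_{ji} (\sigma_i - \kappa)^{-1/2} e_i$, where the matrix $(c_{ji})$ has orthonormal rows. Let $\psi_j^{\le s}$ be the part of the sum with $\sigma_i - \kappa \le s$ and let $\psi_j^{> s}$ be the rest. At a given point, apply Bessel's inequality to each spinor component. With (\ref{4.1}), this gives $\sum_j |\psi_j^{\le s}|^2 \le K s^{n-1}$. By the triangle inequality,
\begin{equation} \label{4.5}
\sum_j |\psi_j^{> s}|^2 \ge \left( \sqrt{\rho} - \sqrt{K s^{n-1}} \right)_+^2.
\end{equation}
Now $\int_0^\infty \int_M |\psi_j^{> s}|^2 \: ds = ((D - \kappa) \psi_j, \psi_j) = 1$ and $\int_0^1 (1 - \tau^{(n-1)/2})^2 \: d\tau = c_n$. Integrating (\ref{4.5}) over $M$ and over $s$, we find
\begin{equation} \label{4.6}
m \ge c_n K^{- \frac{1}{n-1}} \int_M \rho^{\frac{n}{n-1}}.
\end{equation}
The lemma follows from (\ref{4.4}), (\ref{4.6}) and H\"older's inequality.
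\end{proof}

\section{Minimality of the locally product metric} \label{sect5}

In this section we prove Theorem \ref{thm2}. Proposition \ref{prop1} says that if $\lambda_k(V) \le 1$ then the mean value of $V$ is at least $\mu_k$, up to errors of higher order in the deviation of $V$ from a constant. Proposition \ref{prop2} turns this into a volume bound. We finish with examples.

\begin{proposition} \label{prop1}
Suppose that $0 < r < \kappa < \delta$, that $K$ is admissible for $\kappa$, and that $\lambda_k(V) \le 1$. Put $U = V - r$. Then
\begin{equation} \label{5.1}
\int_M U \ge (\mu_k - r) \vol(M) - \frac{1}{\kappa - r} \int_M U^2 - 2 \pi v K c_n^{1-n} \int_M |U|^n.
\end{equation}
\end{proposition}
\begin{proof}
By replacing $V$ with $sV$ and letting $s$ decrease to one, we can assume that $\lambda_k(V) < 1$. Put $\eta = \kappa - r$ and
\begin{equation} \label{5.2}
w = \overline{V} + \eta^{-1} \overline{U^2}.
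\end{equation}
This is a smooth positive function of $t$.

Given a smooth spinor field $\psi$, write $\psi_0 = P \psi$ and $\psi_1 = P^\perp \psi$. As $r$ is constant and $(\psi_0, \psi_1) = 0$, we have
\begin{align} \label{5.3}
\int_M V |\psi|^2 & = \int_M V |\psi_0|^2 + 2 \Real \int_M U \langle \psi_0, \psi_1 \rangle + \int_M V |\psi_1|^2 \\
& \le \int_M (V + \eta^{-1} U^2) |\psi_0|^2 + \int_M (V + \eta) |\psi_1|^2 \notag \\
& = \int_M w |\psi_0|^2 + \int_M (\kappa + U) |\psi_1|^2, \notag
\end{align}
where the last step uses (\ref{3.2}). Since $D$ commutes with $P$, it follows that
\begin{equation} \label{5.4}
q_V(\psi) \ge q_w(\psi_0) + q_{\kappa + U}(\psi_1).
\end{equation}

The number $\ind(q_{\kappa+U}, P^\perp E_R^+)$ is nondecreasing in $R$. By Lemma \ref{lem5}, for large $R$ it equals a fixed integer
\begin{equation} \label{5.5}
m \le K c_n^{1-n} \int_M |U|^n.
\end{equation}
Restricting a form to a subspace lowers its index by at most the codimension, so $\ind(q_{\kappa+U}, P^\perp E_R) \le \dim P^\perp E_R^- + m$. For large $R$, Lemma \ref{lem2} and (\ref{5.4}) now give
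\begin{equation} \label{5.6}
\dim E_R^- + k \le \ind(q_V, E_R) \le \ind(q_w, PE_R) + \dim P^\perp E_R^- + m.
\end{equation}
Thus Lemma \ref{lem3} applies with $j = k - m$. Using (\ref{3.4}),
\begin{equation} \label{5.7}
\int_0^L w \: dt \ge L \mu_{k-m} \ge L \mu_k - 2 \pi \left\lceil \frac{m}{d} \right\rceil.
\end{equation}
On the other hand, $v \int_0^L w \: dt = r \vol(M) + \int_M U + \eta^{-1} \int_M U^2$. As $\lceil m/d \rceil \le m$, the proposition follows from (\ref{5.5}) and (\ref{5.7}).
\end{proof}

\begin{proposition} \label{prop2}
There is some $\epsilon \in (0, \delta)$, depending only on $N$, so that the following holds for every $k \ge 1$. If $\lambda_k(V) \le 1$ and $0 < r \le \epsilon$ then
\begin{align} \label{5.8}
\int_M V^n \ge \: & \left( r^n + n r^{n-1} (\mu_k - r) \right) \vol(M) \: + \\
& \frac12 \int_M \max \left( r^{n-2} (V-r)^2, |V-r|^n \right). \notag
\end{align}
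\end{proposition}
\begin{proof}
Put $U = V - r$ and
\begin{equation} \label{5.9}
B = V^n - r^n - n r^{n-1} U = U^2 \sum_{l=0}^{n-2} (l+1) r^l V^{n-2-l}.
\end{equation}
Then $B \ge \max(r,V)^{n-2} U^2$. Since $|U| \le \max(r,V)$, we get
\begin{equation} \label{5.10}
B \ge \max \left( r^{n-2} U^2, |U|^n \right).
\end{equation}

Take $\kappa = \delta/2$, take $K$ from Lemma \ref{lem4} and put $C_2 = 2 \pi v K c_n^{1-n}$. Suppose that $r \le \delta/4$. Then (\ref{5.1}) and (\ref{5.10}) give
\begin{align} \label{5.11}
\int_M V^n & = r^n \vol(M) + n r^{n-1} \int_M U + \int_M B \\
& \ge \left( r^n + n r^{n-1} (\mu_k - r) \right) \vol(M) + \left( 1 - \frac{4nr}{\delta} - n C_2 r^{n-1} \right) \int_M B. \notag
\end{align}
It suffices to choose $\epsilon \in (0, \delta/4]$ so that $4 n \epsilon/\delta + n C_2 \epsilon^{n-1} \le \frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\lambda_k(g) \le \epsilon$. By (\ref{3.5}), we can take $r = \lambda_k(g) = \mu_k$ in Proposition \ref{prop2}. Given a metric $f^2 g$, put $V = \lambda_k(f) f$. From (\ref{2.2}) and (\ref{5.8}),
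\begin{equation} \label{5.12}
\lambda_k(f^2 g)^n \vol(M, f^2 g) \ge \lambda_k(g)^n \vol(M,g) + \frac12 \int_M \left| \lambda_k(f) f - \lambda_k(g) \right|^n.
\end{equation}
This proves (\ref{1.3}), and shows that a minimizer has $f$ constant. The last sentence of the theorem follows from (\ref{3.5}).
\end{proof}

\begin{example} \label{ex1}
Let $\Gamma^\prime \subset \R^{n-1}$ be a lattice of covolume $v$ and let $a \in \R^{n-1}$. Give the torus $\R^n/(\Gamma^\prime + \Z(a,L))$ the trivial spin structure. It is the mapping torus of a translation of $N = \R^{n-1}/\Gamma^\prime$. Here $d = \nu$ and $H$ is the identity, so
\begin{equation} \label{5.13}
\Lambda_k = 2 \pi \left\lceil \frac{k}{\nu} \right\rceil v^{\frac1n} L^{\frac1n - 1}
\end{equation}
whenever $L \ge \max(1, 2 \pi \lceil k/\nu \rceil / \epsilon)$. The constant $\epsilon$ only depends on $\Gamma^\prime$.
\end{example}

\begin{example} \label{ex2}
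Let $N$ be a Ricci-flat K3 surface of volume $v$. Let $M$ be its product with a circle of length $L$, with periodic spinors along the circle. For large $L$, the B\"ar-Hijazi-Lott invariant of $M$ is $2 \pi v^{1/5} L^{-4/5}$. With antiperiodic spinors, it is $\pi v^{1/5} L^{-4/5}$. In both cases the Yamabe constant of $M$ vanishes, so the lower bound of \cite{Hijazi (1986)} is zero.
\end{example}

\section{Two dimensional tori} \label{sect6}

In this section we compute the constants for a flat two dimensional torus. The next proposition implies Theorem \ref{thm1}, in view of (\ref{2.2}) and the fact that $g$ itself gives equality in (\ref{1.2}).

\begin{proposition} \label{prop3}
Let $M$ be the torus of Theorem \ref{thm1}, with $b \ge 70k$. Put $r = 2 \pi k/b$. If $\lambda_{2k}(V) \le 1$ then
\begin{equation} \label{6.1}
\int_M V^2 \ge \frac{4 \pi^2 k^2}{b} + \frac{3}{100} \int_M (V-r)^2.
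\end{equation}
\end{proposition}
\begin{proof}
We have $N = \R/\Z$, $v = 1$, $L = b$, $d = 2$, $\delta = 2 \pi$ and $\lambda_{2k}(g) = \mu_{2k} = r$. We will take $\kappa = 1$.

We first improve the last term of (\ref{5.1}) by a factor of two. Spinor fields are $\C^2$-valued functions on $M$, and we can take $\gamma^1$ and $\gamma^2$ to be the first two Pauli matrices. The antilinear map $J \psi = \gamma^2 \psi^*$, where $\psi^*$ is the complex conjugate, satisfies $J^2 = -1$. It commutes with $D$ and $P$, and it preserves pointwise norms. Hence it preserves the negative spectral subspace of $q_{\kappa+U}$ on $P^\perp E_R^+$, which must then have even dimension. So $\lceil m/d \rceil = m/2$ in (\ref{5.7}). Since $c_2 = \frac16$, the proof of Proposition \ref{prop1} gives
\begin{equation} \label{6.2}
\int_M U \ge - \left( \frac{1}{1-r} + 6 \pi K \right) \int_M U^2,
\end{equation}
where $U = V - r$ and $K$ is any number that is admissible for $\kappa = 1$.

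We now find such a $K$. The spinors $e_i$ can be taken to be plane waves, one for each frequency $p = (2 \pi l, p_2)$ with $l \in \Z - \{0\}$ and $p_2 \in \frac{2\pi}{b} (\Z - l a)$. The eigenvalue is $|p|$ and the pointwise square norm is $1/b$. Put $\beta = \frac{2\pi}{2\pi - 1}$. As $|p| \ge 2\pi$, we have $|p| \le \beta (|p| - 1)$. Hence the left-hand side of (\ref{4.1}) is at most $\frac{\beta}{b} \sum_p G(p)$, where $G(p) = 1/|p|$ if $|p| \le \beta s$, and $G(p) = 0$ otherwise.

The function $G$ is nonincreasing in $|p_1|$ and in $|p_2|$. Comparing sums with integrals, first in $p_2$ and then in $p_1$, gives
\begin{align} \label{6.3}
\frac{1}{b} \sum_p G(p) & \le \sum_{l \neq 0} \left( \frac{1}{2\pi} \int_\R G(2 \pi l, p_2) \: dp_2 + \frac{1}{b} G(2 \pi l, 0) \right) \\
& \le \frac{1}{4 \pi^2} \int_{\R^2} G(p) \: dp + \frac{1}{b} \cdot \frac{\beta s}{\pi} \cdot \frac{1}{2\pi}
= \frac{\beta s}{2 \pi} \left( 1 + \frac{1}{\pi b} \right). \notag
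\end{align}
Thus $K = \frac{\beta^2}{2\pi} \left( 1 + \frac{1}{\pi b} \right)$ is admissible.

As $\beta^2 < 1.415$ and $b \ge 70$, we have $6 \pi K < 4.27$. Also $r \le 2\pi/70 < 0.09$, so $\frac{1}{1-r} < 1.1$. Then (\ref{6.2}) implies that
\begin{equation} \label{6.4}
\int_M V^2 - r^2 b = 2 r \int_M U + \int_M U^2 \ge (1 - 0.18 \cdot 5.37) \int_M U^2 \ge \frac{3}{100} \int_M U^2,
\end{equation}
which is (\ref{6.1}).
\end{proof}

\section{Higher eigenvalues} \label{sect7}

In this section we prove Theorem \ref{thm3}. The lower bound comes from Proposition \ref{prop2}. The upper bound comes from attaching round spheres, and is not new in spirit. For $k=1$ it is the spinorial Aubin inequality \cite{AGHM (2008)}, and higher eigenvalues are treated in \cite{Martynyuk (2026)} when the metric is locally conformally flat. Since $M$ need not be locally conformally flat, we give the argument.

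\begin{proposition} \label{prop4}
On any closed Riemannian spin manifold of dimension $n \ge 2$, we have $\Lambda_{j\nu}^n \le j (n/2)^n \omega_n$ for all $j \ge 1$.
\end{proposition}
\begin{proof}
On $\R^n$, put $W = n/(1+|x|^2)$. Then $\int_{\R^n} W^n = (n/2)^n \omega_n$. Given $\xi \in \C^\nu$, put
\begin{equation} \label{7.1}
\phi_\xi = (1+|x|^2)^{- \frac{n}{2}} \left( 1 + \sqrt{-1} \sum_l x_l \gamma^l \right) \xi.
\end{equation}
One computes that $D \phi_\xi = W \phi_\xi$ and $|\phi_\xi|^2 = (1+|x|^2)^{1-n} |\xi|^2$. Let $\chi \in C^\infty_c(\R^n)$ be a real function that equals one on the unit ball, and put $\phi = \chi \phi_\xi$. Since $\sqrt{-1} \gamma^l$ is skew-Hermitian, the cross terms drop out and
\begin{align} \label{7.2}
(D \phi, \phi) & = \int_{\R^n} W \chi^2 |\phi_\xi|^2, \\
\int_{\R^n} W^{-1} |D \phi|^2 & = (D \phi, \phi) + \frac{|\xi|^2}{n} \int_{\R^n} |\nabla \chi|^2 (1+|x|^2)^{2-n}. \notag
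\end{align}
The last integral can be made arbitrarily small by the choice of $\chi$; if $n=2$ then one uses a logarithmic cutoff. So given $s > 1$, we can choose $\chi$ such that (\ref{2.3}) holds with $V = sW$ on the $\nu$-dimensional space $\{ \chi \phi_\xi \: : \: \xi \in \C^\nu \}$.

This strict inequality persists under $C^1$-small changes of the metric on a ball containing the support of $\chi$. Both (\ref{2.3}) and $\int V^n$ are unchanged if we multiply lengths by a constant and divide $V$ by the same constant. Hence we can transplant the spinors and the function $sW$ to $j$ disjoint small geodesic balls in the manifold. Extend the transplanted functions to a smooth positive function $V$ whose $L^n$-norm outside of the balls is arbitrarily small. By Lemma \ref{lem1}, $\lambda_{j\nu}(V) < 1$ and so $\Lambda_{j\nu}^n \le \int V^n$. Shrinking the balls gives $\Lambda_{j\nu}^n \le j s^n (n/2)^n \omega_n$. Now let $s$ decrease to one.
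\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
As $\Lambda_k$ is nondecreasing in $k$, the upper bound follows from Proposition \ref{prop4}. If $\lambda_k(g) > \epsilon$ then $\mu_k > \epsilon$, by (\ref{3.5}). Taking $r = \epsilon$ in Proposition \ref{prop2} gives
\begin{equation} \label{7.3}
\Lambda_k^n \ge \left( \epsilon^n + n \epsilon^{n-1} (\mu_k - \epsilon) \right) vL \ge \epsilon^{n-1} v L \mu_k.
\end{equation}
If $k \le d$ then $L \mu_k \ge \epsilon \ge \epsilon k/d$. If $k > d$ then (\ref{3.4}) gives $L \mu_k \ge 2 \pi (\lceil k/d \rceil - 1) \ge \pi k/d$. We can therefore take $c = \epsilon^{n-1} v \min(\epsilon, \pi)/d$.
\end{proof}

\begin{remark} \label{rem1}
On a surface, Proposition \ref{prop4} says that $\Lambda_{2k}^2 \le 4 \pi k$. This is smaller than $4 \pi^2 k^2/b$ when $b < \pi k$, which shows that (\ref{1.2}) fails in that range. Thus the length beyond which (\ref{1.2}) always holds lies between $\pi k$ and $70 k$.
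\end{remark}

\end{document}
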